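\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,left=3.5cm,right=3.5cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\desc}{\mathsf{desc}}
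\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\title{Descent up to bounded torsion for higher Chow groups with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

This paper settles, for smooth affine varieties, the question whether the higher Chow groups with modulus of \cite{BS19} satisfy descent.
Let $\tau$ be the Zariski or the Nisnevich topology, and let $H^*_\tau(X|D,\Z(r))$ be the $\tau$-hypercohomology of the cycle complex $z^r(-|D,\bullet)[-2r]$.
For $j\ge1$, let $w_j$ be the largest integer $w$ such that $(\Z/w)^\times$ is killed by $j$.

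\begin{theorem}\label{mainthm}
Let $X$ be a smooth affine scheme of pure dimension $d$ over a perfect field, $D$ any effective Cartier divisor on $X$, and $r,n\ge0$.
Then the kernel and the cokernel of the canonical morphism
\[
	\desc\colon \CH^r(X|D,n)\to H^{2r-n}_\tau(X|D,\Z(r))
\]
are killed by $\bigl(\prod_{j=1}^{r-2}w_j\bigr)\bigl(\prod_{j=1}^{d+n-r}w_j\bigr)$.
In particular, $\desc$ becomes bijective after inverting the primes $\le\max(r-1,\,d+n-r+1)$.
\end{theorem}

The integral statement is false, and every prime occurs as an obstruction.

\begin{theorem}\label{thm:counter}
Over every perfect field and for every prime $\ell$, there are a smooth affine variety $X$ and a smooth divisor $D$ on $X$ such that
\[
	\desc\colon \CH^2(X|D)\otimes\Z_{(\ell)}\to H^4_\tau(X|D,\Z(2))\otimes\Z_{(\ell)}
\]
is not surjective.
\end{theorem}

For $D=\varnothing$, the morphism $\desc$ is bijective by Bloch's localization theorem \cite{Bl94}.
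The question for $D\ne\varnothing$ was raised by R\"ulling and Saito \cite[Introduction]{RS18}.
They treated certain groups of the affine line, observed that descent fails for negative $n$, and left the range $n\ge0$ open.
The positive results known to us concern divisors or zero-cycles, see \cite{BS19,RS18,IK18,GK20}.
Some hypothesis on $X$ is needed: on projective varieties descent fails even rationally \cite[Example 5.8]{IK18}, and it also fails for zero-cycles \cite{GK21}.
In Theorem \ref{mainthm} the divisor is fixed and may have arbitrary singularities and multiplicities.
We do not claim that the bound is optimal.

Our starting point is the method by which Iwasa and Kai \cite{IK18} compare $\CH^*(X|D)$ with $K_0(X,D)$.
They present both groups by theories with supports satisfying the modulus condition, join matrices that agree on $D$ by straight lines, and bound torsion by Adams operations.
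We extend the presentation to the whole cycle complex in \S\ref{S:cycle}.
The main new step is integral.
Let $D_\tp$ refer to the topological modulus condition, which only asks a cycle to avoid $D\times\Box^n$.
We prove in \S\ref{S:nil} that the square
\[
\xymatrix{
	z^r(X|D,\bullet) \ar[r]\ar[d] & z^r(X|D_\tp,\bullet) \ar[d] \\
	R\Gamma_\tau(X,z^r(-|D,\bullet)) \ar[r] & R\Gamma_\tau(X,z^r(-|D_\tp,\bullet))
}
\]
is homotopy cartesian for affine $X$.
Thus the obstruction to descent does not depend on the multiplicities of $D$.
In \S\ref{S:K}, straight lines of matrices show that the obstruction for $K$-theory with topological modulus vanishes in non-negative degrees.
Adams operations then give both theorems in \S\ref{S:proof}.

\subsection*{Convention}
We fix a perfect field $k$.
Smooth schemes are separated, equidimensional and of finite type over $k$.
Chain complexes are regarded as spectra, and limits and colimits of spectra are taken in the homotopical sense.
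Functors on $k$-algebras of finite type are extended to all $k$-algebras by filtered colimits.

\section{A presentation of the cycle complex with modulus}\label{S:cycle}

\subsection*{Cubes with modulus}

\begin{notation}
We put $\Box^n=\Spec k[t]$ with $t=(t_1,\dots,t_n)$.
A \textit{face} is defined by a possibly empty set of equations $t_j=0$ or $t_j=1$.

For a cubical spectrum $P$, we write $|P|$ for its colimit.
There is a convergent spectral sequence $H_a(\pi_bP)\Rightarrow\pi_{a+b}|P|$, where the homology of a cubical abelian group is that of its non-degenerate complex.
A \textit{homotopy} is a cubical map $P_\bullet\to Q_{\bullet+1}$, where the cubical operators on the target leave the last coordinate alone.
Its restrictions to $t_{n+1}=0$ and $t_{n+1}=1$ induce homotopic maps $|P|\to|Q|$.
\end{notation}

\begin{definition}[Binda--Saito]
Let $X$ be smooth and $D$ an effective Cartier divisor on $X$.
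An integral closed subscheme $W\subset X\times\Box^n$ \textit{satisfies the modulus condition} if it avoids $D\times\Box^n$ and the inequality $D\le\sum_j\{t_j=\infty\}$ holds on the normalization of its closure in $X\times(\mathbb{P}^1)^n$.
Those $W$ of codimension $r$ that meet all faces properly generate a cubical abelian group $z^r(X|D,\bullet)$, whose homology is $\CH^r(X|D,*)$.
We obtain $z^r(X|D_\tp,\bullet)$ by dropping the inequality.
\end{definition}

\begin{construction}
Let $A$ be a noetherian $k$-algebra with an ideal $I$.
Let $k[t]_{\le e}$ be the space of polynomials of degree at most $e$ in each variable.
We set
\[
	J_n=\sum_{e\ge1}I^e\cdot k[t]_{\le e}\subset A[t],\qquad A_n=A+J_n,\qquad V_n=\Spec\,(1+J_n)^{-1}A[t].
\]
Then $J_n$ is an ideal of the ring $A_n$, and $V_\bullet$ is a cocubical subscheme of $\Spec A\times\Box^\bullet$.
The inclusion
\begin{equation}\label{eq:line}
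	t_{n+1}J_n\subset J_{n+1}
\end{equation}
is what makes straight-line homotopies available.
We define $V_n^\tp$ in the same way with $IA[t]$ in place of $J_n$.
For an $A$-algebra $B$, we write $V_n(B)$ and $V_n^\tp(B)$ for the schemes attached to $(B,IB)$.
\end{construction}

We write valuations multiplicatively, allow any rank, and put $|I|=\max_{f\in I}|f|$.

\begin{lemma}\label{lem:val}
A point $w$ of $\Spec A[t]$ lies in $V_n$ if and only if its residue field has a valuation such that
\[
	|A|\le1\quad\text{and}\quad |I|\prod_j\max(1,|t_j|)<1.
\]
If $\Spec A$ is smooth and $I$ defines an effective Cartier divisor, then the closure of $w$ satisfies the modulus condition if and only if $w\notin V_n$.
\end{lemma}
\begin{proof}
Given $|A|\le1$, the second inequality says that all elements of $J_n$ have value $<1$.
Such a valuation exists if and only if the image of $J_n$ is a proper ideal of the image of $A_n$ in the residue field.
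This means that no element of $1+J_n$ vanishes at $w$.
The last assertion holds because an inequality of Cartier divisors on a normal scheme can be tested on valuation rings.
\end{proof}

\begin{definition}
Let $X=\Spec A$ be smooth and $D$ the effective Cartier divisor defined by $I$.
For an $\A^1$-invariant Nisnevich sheaf of spectra $E$ on smooth schemes, we set
\[
	E(X|D)=\fib\bigl(E(X)\to|E(V_\bullet)|\bigr),\qquad E(X|D_\tp)=\fib\bigl(E(X)\to|E(V^\tp_\bullet)|\bigr).
\]
\end{definition}

Write $E_W$ for the theory with supports in $W$.
By Lemma \ref{lem:val} we have
\[
	E(X|D)\simeq|\colim_WE_W(X\times\Box^\bullet)|,
\]
where $W$ runs over the closed subsets whose components satisfy the modulus condition.

\subsection*{Cycles and supports}

Let $M^r(Y)=R\Gamma(Y,\Z(r))[2r]$ be motivic cohomology.
We use two standard facts about smooth schemes $Y$.
\begin{enumerate}[label=(M\arabic*)]
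\item\label{M1} If $W\subset Y$ has codimension $\ge r$, then $M^r_W(Y)$ is the group of codimension $r$ cycles supported on $W$, placed in degree $0$.
This is compatible with pull-back of cycles.
\item\label{M2} If $Y$ is affine, then the subcomplex of Bloch's simplicial cycle complex formed by the cycles in good position with respect to finitely many given smooth closed subschemes maps by an equivalence to $|M^r(Y\times\Delta^\bullet)|\simeq M^r(Y)$.
The map forgets the supports.
\end{enumerate}
For \ref{M2}, combine the moving lemma \cite[Theorem 2.6.2]{Le06} with \cite[Theorems 9.0.3 and 10.5.1]{Le08}.

\begin{theorem}\label{thm:cycle}
Let $X$ be smooth affine and $D$ an effective Cartier divisor on $X$.
Then enlarging the supports gives equivalences
\[
	|z^r(X|D,\bullet)|\simeq M^r(X|D)\quad\text{and}\quad|z^r(X|D_\tp,\bullet)|\simeq M^r(X|D_\tp),
\]
which are compatible with \'etale pull-back.
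\end{theorem}

We prove the first equivalence.
For the second, read $IA[t]$ for $J_n$ throughout.
Let $z^r(V_n)$ be the group of codimension $r$ cycles on $V_n$ that meet all faces properly.
The case $I=0$ defines $z^r(X\times\Box^n)$.

When proving that a complex of cycles is acyclic, we may assume that $k$ is infinite.
Indeed, pull-back followed by push-forward along a finite extension of $k$ is multiplication by the degree, and a finite field has infinite pro-$\ell$ extensions for two different primes $\ell$.

\begin{lemma}\label{lem:open}
For any ideal $I$, the map $|z^r(V_\bullet)|\to|M^r(V_\bullet)|$ is an equivalence.
\end{lemma}
\begin{proof}
Let $z(n,q)$ be the group of codimension $r$ cycles on $V_n\times\Delta^q$ meeting all products of faces properly.
Since $V_n$ is a limit of affine open subschemes of $X\times\Box^n$, \ref{M2} gives $|z(n,\bullet)|\simeq M^r(V_n)$.
It remains to see that the pull-back $z(\bullet,0)\to z(\bullet,q)$ is a quasi-isomorphism for each $q$.

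For $a\in\Delta^q(k)$, consider
\[
	V_{n+1}\times\Delta^q\to V_n\times\Delta^q,\qquad(p,t_{n+1},\xi)\mapsto(p,(1-t_{n+1})a+t_{n+1}\xi).
\]
Where $t_{n+1}\ne1$, the second component is submersive as a function of $a$.
Where $t_{n+1}=1$, the map is the identity.
So, for general $a$, the pull-back is defined on any given finitely generated subcomplex of $z(\bullet,q)$.
It is a homotopy between the identity and the restriction to $a$ followed by the pull-back from $z(\bullet,0)$.
Restriction to $a$ is also a left inverse of that pull-back, and the lemma follows.
\end{proof}

\subsection*{Subdivision near the faces}

We next adapt Bloch's subdivision of cubes by monomial maps \cite{Bl94,Le01}.
Monomials of high degree destroy the modulus condition, so we use them only at a $J_n$-adically small scale.

For a face $F$, let $S(F)$ be the set of indices $j$ for which $t_j$ has a constant value $\eta_j$ on $F$.
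The torus $\Gm^{S(F)}$ acts on $X\times\Box^n$ by scaling the functions $t_j-\eta_j$.
For $v_1,\dots,v_q\in\mathbb{N}^{S(F)}$ and $u\in\Gm^q$, we write $u^v=\prod_iu_i^{v_i}\in\Gm^{S(F)}$.
The following argument with Hilbert schemes is familiar from \cite{Te07}.

\begin{lemma}\label{lem:fan}
Let $T\subset X\times\Box^n$ be closed of codimension $\ge r$.
There is a rational simplicial fan $\Sigma$ with support $\mathbb{R}^n_{\ge0}$ that has the following property.
If $F$ is a face and $v_1,\dots,v_q\in\mathbb{N}^{S(F)}$ lie in one cone of $\Sigma$, then the closure $T_{F,v}$ of
\[
	\{(p,u)\in(X\times\Box^n)\times\Gm^q \mid u^v\cdot p\in T\}
\]
in $X\times\Box^n\times\A^q$ has fibers of codimension $\ge r$ over all points of $\A^q$.
\end{lemma}
\begin{proof}
Embed $X\times\Box^n$ equivariantly in a product of projective spaces.
The closure $\overline T$ defines an orbit map $\theta\mapsto\theta^{-1}\overline T$ from $\Gm^{S(F)}$ to a Hilbert scheme.
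In an equivariant projective embedding of the latter, the non-zero coordinates of this map are constant multiples of characters $\chi_1,\dots,\chi_m$.
Choose $\Sigma$ so that, for every $F$ and on every cone contained in $\mathbb{R}^{S(F)}$, one of the linear forms $\chi_i$ is the smallest.
Dividing by that character shows that $u\mapsto(u^v)^{-1}\overline T$ extends to $\A^q$.
The resulting flat family contains $T_{F,v}$.
\end{proof}

\begin{lemma}\label{lem:subdivision}
The cokernel $C$ of $z^r(X\times\Box^\bullet)\to z^r(V_\bullet)$ is acyclic.
\end{lemma}
\begin{proof}
The image consists of the cycles whose closures in $X\times\Box^n$ meet all faces properly.
We call them \textit{extendable}.
Permutations, the reflections $t_i\mapsto1-t_i$ and the multiplications $(t_i,t_{i+1})\mapsto t_it_{i+1}$ all act on $C$.
By the normalization lemma \cite[Lemma 1.6]{Le09}, a class in $H_n(C)$ is therefore represented by a cycle $Z\in z^r(V_n)$ whose codimension one faces are all extendable.
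Let $T$ be the closure of the support of $Z$.
Choose $h\in1+J_n$ such that $T\cap\{h\ne0\}$ meets all faces properly, and choose $\Sigma$ as in Lemma \ref{lem:fan}.

\subsubsection*{A complex of monomial cubes}
Let $\Lambda$ be the cubical set of the maps $\mu\colon\Box^q\to\A^n$ each of whose coordinates is either $0$ or a monic monomial in the coordinates $u_1,\dots,u_q$ of $\Box^q$.
Let $\mathcal T$ be the tensor product of the cellular chain complex of the $n$-cube with the non-degenerate complex of $\Lambda$.
A generator $F\otimes\mu$ is called
\begin{itemize}
\item \textit{lateral} if $\mu_j=0$ for some $j\in S(F)$;
\item \textit{small} if $\mu=u^v$, where $v_1,\dots,v_q\in\mathbb{N}^{S(F)}$ are primitive generators of rays of one cone of $\Sigma$.
In this case $\mu_j=1$ for $j\notin S(F)$.
\end{itemize}
The lateral and the small generators together span a subcomplex $\mathcal T'$.
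We claim that $\mathcal T/\mathcal T'$ is acyclic.

Filtering by $\dim F$, we may fix $F$.
Put $S=S(F)$ and work modulo lateral generators.
Multiplying the coordinates outside $S$ by a new variable is a homotopy, which shows that forgetting these coordinates is a quasi-isomorphism.
The complex that remains has as a basis the sequences $(v_1,\dots,v_q)$, $q\ge0$, in $\mathbb{N}^S\setminus\{0\}$.
Its differential is the alternating sum of the omissions.
If $S\ne\varnothing$, this complex is acyclic.
So is the subcomplex of small generators, which is the augmented ordered chain complex of a triangulated simplex.
If $S=\varnothing$, both complexes are $\Z$.
This proves the claim.

Let $0$ denote the vertex $\mu=0$ of $\Lambda$.
The boundary of $\Box^n\otimes0$ is a sum of lateral generators, so
\begin{equation}\label{eq:subdiv}
	\Box^n\otimes0=\partial\gamma+\gamma'\quad\text{for some }\gamma\in\mathcal T,\ \gamma'\in\mathcal T'.
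\end{equation}
From now on we consider only the finitely many generators that occur here, and their faces.

\subsubsection*{Substitution}
Let $N\ge1$ bound all exponents in these generators, and put $\epsilon=(1-h)^N$.
For general $a\in k^n$, we attach to $F\otimes\mu$ the $X$-morphism
\[
	\sigma\colon X\times F\times\Box^q\to X\times\Box^n,\qquad\sigma^*t_j=t_j+a_j\,\epsilon\,\mu_j(u),
\]
where $t_j$ and $\epsilon$ on the right are restricted to $X\times F$.
By the choice of $N$, we have $\epsilon\mu_j\in J_{\dim F+q}$.
Hence $\sigma^*J_n\subset J_{\dim F+q}$, and $\sigma$ maps $V_{\dim F+q}$ to $V_n$.
We also have:
\begin{itemize}
\item[$(*)$] If a given locally closed subset of $X\times\Box^n$ meets all faces in codimension $\ge r$, then so does its inverse image under $\sigma$.
\end{itemize}
Indeed, on $\{\epsilon=0\}$ the map $\sigma$ is the projection to $X\times F$.
On $\{\epsilon\ne0\}$, stratify each face by the vanishing of the $u_i$.
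When $a$ varies, each stratum maps smoothly to a face of $X\times\Box^n$.
This proves $(*)$ for general $a$.

By $(*)$ for $T\cap\{h\ne0\}$, the rule $F\otimes\mu\mapsto\sigma^*Z$ defines a chain map to the non-degenerate complex of $C$.
It sends $\Box^n\otimes0$ to $Z$.
In view of \eqref{eq:subdiv}, it is enough to show that $\sigma^*Z$ is extendable for lateral and for small generators.

For a lateral generator, $\sigma$ factors through a codimension one face, by a map of the same form.
The restriction of $Z$ to that face is extendable, and we apply $(*)$ to its closure.

For a small generator, let $T'$ be the closure of the support of $\sigma^*Z$.
Since $h=1$ where $\epsilon=0$, the set $T'\cap\{\epsilon=0\}$ lies in $\sigma^{-1}(T\cap\{h\ne0\})$, which is covered by $(*)$.
No component of $T'$ lies in a face $u_i=0$.
Hence $T'\cap\{\epsilon\ne0\}$ lies in the inverse image of $T_{F,v}$ under
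\[
	(p,u)\mapsto(p+\epsilon(p)a,u),\qquad p\in X\times F.
\]
Let $F'\subset F$ and $G\subset\Box^q$ be faces.
When $a$ varies, this map sends $(X\times F')_{\epsilon\ne0}\times G$ smoothly to $X\times\Box^n\times G$, which $T_{F,v}$ meets in codimension $\ge r$.
So $T'$ meets all faces properly for general $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
By Lemmas \ref{lem:val} and \ref{lem:subdivision}, we have a fiber sequence
\[
	|z^r(X|D,\bullet)|\to|z^r(X\times\Box^\bullet)|\to|z^r(V_\bullet)|.
\]
By \ref{M1}, it maps to the fiber sequence $M^r(X|D)\to M^r(X)\to|M^r(V_\bullet)|$.
The last two maps are equivalences by Lemma \ref{lem:open} for the ideals $0$ and $I$.
\end{proof}

\section{Descent for the nil part}\label{S:nil}

\begin{definition}
A functor $F$ from algebras to spectra \textit{satisfies excision} if $F(0)=0$ and the square
\[
\xymatrix@R-0.5pc{
	F(A)\ar[r]\ar[d] & F(A')\ar[d]\\
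	F(A_g)\ar[r] & F(A'_g)
}
\]
is cartesian for every \'etale map $A\to A'$ and every $g\in A$ with $A/g\simeq A'/g$.
For a presheaf $F$ on the affine schemes \'etale over a smooth affine $X$, we define the \textit{defect}
\[
	\delta F=\cofib\bigl(F(X)\to R\Gamma_\tau(X,F)\bigr).
\]
\end{definition}

The functor $\delta$ is exact.
If $F$ satisfies excision, then $\delta F=0$ by the affine form of the Morel--Voevodsky descent theorem, see \cite[Theorem B.5.0.3]{Lu} and \cite[Theorem 3.3.4]{AHW17}.
This section establishes the cartesian square of the introduction.

\begin{theorem}\label{thm:nil}
Let $X$ be smooth affine and $D$ an effective Cartier divisor on $X$.
Then the cofiber of $M^r(-|D)\to M^r(-|D_\tp)$ satisfies excision.
Consequently,
\[
	\delta|z^r(-|D,\bullet)|\simeq\delta M^r(-|D_\tp)\simeq\delta|z^r(-|D_\tp,\bullet)|.
\]
\end{theorem}

\subsection*{Modules over Witt vectors}

We write $\W(A)=1+TA[[T]]$ for the ring of big Witt vectors and $[a]=1-aT$.
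Recall that $[a]\cdot(1-cT^j)=1-a^jcT^j$.
A $\W(A)$-module is \textit{continuous} if each element is killed by $1+T^{m+1}A[[T]]$ for some $m$.
We consider functors $N$ from the algebras essentially of finite type over a fixed noetherian ring to abelian groups, with the following structure.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $N(A)$ is naturally a continuous $\W(A)$-module.
\item\label{W2} $N(S^{-1}A)$ is obtained from $N(A)$ by inverting $[s]$ for $s\in S$.
\item\label{W3} For $A\to B$ finite locally free, there is a transfer $\tr\colon N(B)\to N(A)$.
It commutes with base change, is additive for products of $A$-algebras, and is the identity for $B=A$.
Moreover, $\tr([b]\alpha_B)=\det(1-bT)\cdot\alpha$ for $b\in B$ and $\alpha\in N(A)$.
\end{enumerate}
The groups $NK_q$ have this structure \cite{Vo79,We81,vdK86}; the restriction on zero divisors in Vorst's localization theorem is removed by \cite{TT90}.
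For $NK_q$, the next lemma and the use of transfers in its proof are due to van der Kallen \cite{vdK86}.

\begin{lemma}\label{lem:vdK}
Let $N$ satisfy \ref{W1}--\ref{W3}.
Let $A\to A'$ be \'etale and $g\in A$ with $A/g\simeq A'/g$.
Then the sequence
\[
	0\to N(A)\to N(A')\oplus N(A_g)\to N(A'_g)\to0
\]
is exact.
\end{lemma}
\begin{proof}
For an $A$-algebra $B$, let $H(B)$ be either the kernel or the cokernel of $N(B)\to N(B_g)$.
We have to show that $H(A)\to H(A')$ is bijective.
The functor $H$ inherits \ref{W1}--\ref{W3}, and each element of $H(B)$ is killed by a power of $[g]$.
An element killed by $[g^a]$ and by $1+T^{m+1}B[[T]]$ is killed by $1+g^{am}TB[[T]]$.
So $H(B)$ is a module over $\W(\widehat B)$, where $\widehat B$ is the $g$-adic completion.
Suppose that $B'$ is a localization of $B$ such that $B'/g$ is a direct factor of $B/g$, and let $e\in\widehat B$ be the corresponding idempotent.
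Then \ref{W2} gives
\begin{equation}\label{eq:idem}
	[e]H(B)\xrightarrow{\sim}H(B').
\end{equation}

If $s_1,\dots,s_c$ generate the unit ideal of $A$, then the $[s_i]$ generate the unit ideal of every truncation of $\W(A)$, because $[s_i]$ acts by $s_i^j$ on the $j$-th graded piece.
By \ref{W1} and \ref{W2}, we may therefore assume that $A$ is local and that $g$ is not a unit.
By \eqref{eq:idem}, we may localize $A'$ at its unique prime over the maximal ideal of $A$.
Then $A'$ is a localization of $B=A[z]/(f)$, where $f$ is monic and $f'(z)$ is invertible in $A'$.
The section $B/g\to A'/g=A/g$ splits off a direct factor.
Let $e\in\widehat B$ be its idempotent, so that $e\widehat B=\widehat A$ and $H(A')=[e]H(B)$.

For $\alpha\in H(A)$ we have $\tr([e]\alpha_B)=\det(1-eT)\cdot\alpha=\alpha$, by approximating $e$ in $B$.
This proves injectivity.

Now let $\beta\in[e]H(B)$.
Since $z$ is a simple root of $f$ in $A'$, we have $A'\otimes_AB=A'\times C$.
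Base change gives
\[
	(\tr\beta)_{A'}=\beta_{A'}+\tr_{C/A'}(\beta_C),
\]
where $\beta_C$ is the image along the second tensor factor.
The ring $C/g$ is the factor of $B/g$ complementary to $A/g$.
So $e$ maps to zero in $\widehat C$, and $\beta_C=0$.
This proves surjectivity.
\end{proof}

\subsection*{The nil groups}

The algebra $B$ in the last proof can be singular, so we need to extend $M^r$.
Represent $\Z(r)[2r]$ by a fibrant complex $\mathcal M$ of Nisnevich sheaves with transfers, and put $M(Y)=\Hom(\Z_{\mathrm{tr}}(Y),\mathcal M)$ for every $Y$ of finite type.
This functor agrees with $M^r$ on smooth schemes, is $\A^1$-invariant and satisfies Zariski descent \cite[\S4.1]{Voe00}.
A diagram $Y\leftarrow Z\to Y'$ with $Z\to Y$ finite locally free induces a map $M(Y')\to M(Y)$.
These maps are compatible with composition.
They depend only on the zero-cycles on $Y'$ given by the geometric fibers of $Z\to Y$, and do so additively \cite[Appendix 1A]{MVW06}.

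\begin{notation}
Let $A$ be an algebra essentially of finite type over $\cO(X)$, and $I\subset A$ the ideal generated by that of $D$.
Fix an integer $q$.
We put
\[
	P(A)=|M(V_\bullet(A))|,\qquad N(A)=\coker\bigl(\pi_qP(A)\to\pi_qP(A[u])\bigr).
\]
For $a\in A$, let $[a]$ be the endomorphism of $N(A)$ induced by $u\mapsto au$.
\end{notation}

For smooth $A$, the groups $N(A)$ are Miyazaki's nilpotent higher Chow groups with modulus, on which he constructed an action of $\W(k)$ \cite{Mi19}.
We need an action of $\W(A)$.

\begin{lemma}\label{lem:witt}
The functor $N$ satisfies \ref{W1} and \ref{W3}.
\end{lemma}
\begin{proof}
If $A\to B$ is finite locally free, then $V_n(B)=V_n(A)\otimes_AB$ by Lemma \ref{lem:val}.
This gives the transfer.
For $b\in B$, the operator $\alpha\mapsto\tr([b]\alpha_B)$ is induced by the correspondence that sends $u$ to the sum of the points $\lambda u$, where $\lambda$ runs over the eigenvalues of $b$.
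Since $[0]$ acts as zero on $N(A)$, this operator depends only on $p=\det(1-bT)$.
Every $p\in1+TA[T]$ occurs: take $B=A[\lambda]/(\lambda^cp(1/\lambda))$ and $b=\lambda$, for any $c\ge\deg p$.
Comparing eigenvalues, we see that the Witt sum and the Witt product of polynomials correspond to the sum and the composite of operators.
It remains to find, for each $\alpha\in N(A)$, an integer $m$ such that $p\cdot\alpha$ depends only on $p$ modulo $T^{m+1}$.

Let $V_n^{(m)}$ be the localization of $\Spec A[t,u]$ at the elements of $1+J_n[u]$ of degree $\le m$ in $u$.
These form cocubical schemes whose limit over $m$ is $V_\bullet(A[u])$.
So $\alpha$ comes from $|M(V_\bullet^{(m)})|$ for some $m$.
Let $p\equiv p'$ modulo $T^{m+1}$.
Put $s=t_{n+1}$ and
\[
	p_s=(1-s)p+sp',\qquad B=A[s][\lambda]/(\lambda^cp_s(1/\lambda)).
\]
By Lemma \ref{lem:val}, each point of $V_{n+1}(A[u])\otimes_{A[s]}B$ has a valuation with
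\[
	|A[u]|\le1\quad\text{and}\quad|I|\max(1,|s|)\prod_{j\le n}\max(1,|t_j|)<1.
\]
The coefficient of $T^i$ in $p_s$ has value $\le1$ for $i\le m$, and value $\le\max(1,|s|)$ for all $i$.
Hence $|\lambda|^m\le\max(1,|s|)$.
It follows that $|f(t,\lambda u)|<1$ for every $f\in J_n[u]$ of degree $\le m$ in $u$.
Thus $u\mapsto\lambda u$ defines correspondences
\[
	V_{n+1}(A[u])\leftarrow V_{n+1}(A[u])\otimes_{A[s]}B\to V_n^{(m)}.
\]
They form a homotopy, which shows that $p\cdot\alpha=p'\cdot\alpha$.
\end{proof}

Property \ref{W2} is more delicate, because the formation of $V_n$ does not commute with localization of $A$.
We show that inverting $1+J_n$ has no effect on the nil groups.

\begin{lemma}\label{lem:loc}
The functor $N$ satisfies \ref{W2}.
\end{lemma}
\begin{proof}
For a multiplicative subset $S\subset A_n$, set
\[
	\mathcal N_n(S)=\colim_{h\,\in\,1+u(S^{-1}J_n)[u]}M_{\{h=0\}}\bigl(\Spec S^{-1}A[t,u]\bigr).
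\]
An element $g\in A_n$ acts on it by $u\mapsto gu$; we denote this operator by $[g]$.
Put $S_n=1+J_n$.
Every element of $1+J_n[u]$ is its constant term times an element of $1+u(S_n^{-1}J_n)[u]$, and every element of the latter set arises in this way.
Since $M$ is $\A^1$-invariant, we obtain
\begin{equation}\label{eq:N}
	N(A)=\pi_{q-1}|\mathcal N_\bullet(S_\bullet)|.
\end{equation}

\subsubsection*{Localization in a fixed degree}
We claim that
\begin{equation}\label{eq:vorst}
	\pi_*\mathcal N_n(S)=[S]^{-1}\pi_*\mathcal N_n(1).
\end{equation}
We may assume that $S$ is generated by one element $g$.
Let $h\in1+u(S^{-1}J_n)[u]$.
For large $i$, the polynomial $h(g^iu)$ is the image of some $\tilde h\in1+guJ_n[u]$.
The zero locus of $\tilde h$ lies in $\{g\ne0\}$, so cohomology with supports in it does not change when $g$ is inverted.
Hence every class in $\pi_*\mathcal N_n(S)$ lifts to $\pi_*\mathcal N_n(1)$ after applying some $[g^i]$.
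For the same reason, a class in $\pi_*\mathcal N_n(1)$ that dies in $\pi_*\mathcal N_n(S)$ is killed by some $[g^i]$.
This proves \eqref{eq:vorst}.

\subsubsection*{Contracting the denominators}
Fix $b$ and put $G_n=\pi_b\mathcal N_n(1)$.
The group $[S_n]^{-1}G_n$ is a colimit of copies of $G_n$ over the filtered category whose objects are the elements of $S_n$ and whose arrows are $s'\colon s\to ss'$.
The simplicial replacement of this diagram is a resolution of $[S_n]^{-1}G_n$, natural in $n$, with terms $\Z[S_n^{i+1}]\otimes G_n$.
By \eqref{eq:line}, the straight lines
\[
	(s_0,\dots,s_i)\otimes\gamma\mapsto\bigl(1+t_{n+1}(s_0-1),\dots,1+t_{n+1}(s_i-1)\bigr)\otimes\mathrm{pr}^*\gamma
\]
define a homotopy, where $\mathrm{pr}^*\colon G_n\to G_{n+1}$ is the last degeneracy.
So the inclusion $G_\bullet\to\Z[S_\bullet^{i+1}]\otimes G_\bullet$ at $(1,\dots,1)$ is a quasi-isomorphism for each $i$.
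These inclusions form a map from the constant simplicial object.
Hence $G_\bullet\to[S_\bullet]^{-1}G_\bullet$ is a quasi-isomorphism.
Together with \eqref{eq:N} and \eqref{eq:vorst}, this gives
\[
	N(A)=\pi_{q-1}|\mathcal N_\bullet(1)|.
\]
For $S\subset A$, the same formula for $S^{-1}A$ reads $N(S^{-1}A)=\pi_{q-1}|\mathcal N_\bullet(S)|$.
A second application of \eqref{eq:vorst} finishes the proof.
\end{proof}

\subsection*{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Put $P^\tp(A)=|M(V^\tp_\bullet(A))|$.
We must show that the cofiber of $P\to P^\tp$ satisfies excision.
For a functor $F$, let $LF(A)$ be the colimit of the cubical spectrum $m\mapsto F(A[u_1,\dots,u_m])$.

The map $P(A)\to P(A[u])$ is split injective.
Its cofiber satisfies excision by Lemmas \ref{lem:vdK}, \ref{lem:witt} and \ref{lem:loc}.
By induction, so does the cofiber of $P(A)\to P(A[u_1,\dots,u_m])$, and hence so does that of $P\to LP$.

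For fixed $n$, the substitution $t\mapsto u_{m+1}t$ is a homotopy in the $m$-direction on the spectra $M(V_n(A[u_1,\dots,u_m]))$.
It shows that their colimit over $m$ does not depend on $n$.
The same holds for $V^\tp_n$.
Since $V_0=V_0^\tp$, the map $LP\to LP^\tp$ is an equivalence.
Finally, $V_n^\tp(A[u_1,\dots,u_m])=V_{n+m}^\tp(A)$ is symmetric in $m$ and $n$, so $P^\tp\to LP^\tp$ is also an equivalence.
This identifies $P\to P^\tp$ with $P\to LP$.
The last assertion of the theorem follows from Theorem \ref{thm:cycle}.
\end{proof}

\section{$K$-theory with topological modulus}\label{S:K}

We write $K$ for the non-connective $K$-theory of \cite{TT90}, and $K_{\ge1}$, $K_{\le0}$ for its truncations.

\begin{proposition}\label{prop:K}
Let $X$ be smooth affine and $D$ an effective Cartier divisor on $X$.
Let $E$ be one of $K$, $M^0$ and $M^1$.
Then $\pi_n\,\delta E(-|D_\tp)=0$ for all $n\ge0$.
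\end{proposition}

Write $X=\Spec A$, $D=\Spec B$ and $V_n^\tp=\Spec R_n$.
The kernel of the surjection $R_n\to B[t]$ lies in the Jacobson radical.
The next lemma extends the interpolation of matrices in \cite[Lemma 3.6]{IK18} to all degrees.
Its target is Karoubi--Villamayor $K$-theory.

\begin{lemma}\label{lem:GL}
The map $|K_{\ge1}(R_\bullet)|\to|K_{\ge1}(D\times\Box^\bullet)|$ is an equivalence.
\end{lemma}
\begin{proof}
Fix $a\ge0$, and put $G_n=\GL(R_n)^a$ and $\overline G_n=\GL(B[t])^a$.
A matrix over $R_n$ is invertible as soon as its reduction is.
So $G\to\overline G$ is surjective, and $\Z[\overline G]$ is resolved by the groups $\Z[G\times_{\overline G}\dots\times_{\overline G}G]$.
For the same reason, the formula
\[
	(g_0,\dots,g_i)\mapsto\bigl(g_0,\ g_0+t_{n+1}(g_1-g_0),\ \dots,\ g_0+t_{n+1}(g_i-g_0)\bigr)
\]
defines a homotopy that contracts each fiber product onto the diagonal.
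Hence $\Z[G]\to\Z[\overline G]$ is a quasi-isomorphism, and $|\Sigma^\infty G|\simeq|\Sigma^\infty\overline G|$.

The spectrum $K_{\ge1}(R)$ is a colimit of shifts of the suspension spectra of the deloopings of $B\GL(R)^+$.
These deloopings are iterated bar constructions, that is, colimits of powers of $B\GL(R)^+$.
The plus construction does not change suspension spectra, and the powers of $B\GL(R)$ are colimits of powers of $\GL(R)$.
Thus $K_{\ge1}(R)$ is built from the spectra $\Sigma^\infty\GL(R)^a$ by shifts and colimits, functorially in $R$.
The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:K}]
If a presheaf has homotopy only in degrees $\le0$, then its defect lies in degrees $\le1$.
Since $\delta E=0$, it therefore suffices to find a natural map
\[
	|E(V_\bullet^\tp)|\to\mathcal E(A)
\]
such that $\mathcal E$ satisfies excision and the cofiber $Q$ lies in degrees $\le0$.
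Indeed, we then have $\delta E(-|D_\tp)\simeq(\delta Q)[-2]$.

Let $E=K$.
The map $K_0(A)=K_0(A[t])\to K_0(R_n)$ is surjective because $A$ is regular.
The maps $K_0(R_n)\to K_0(B[t])$ and $K_0(B)\to K_0(B[t])$ are injective.
So $K_0(R_n)$ is the image of $K_0(A)\to K_0(B)$ for every $n$.
It follows that $|K(R_\bullet)|$ is the pushout of
\[
	K(R_0)\leftarrow K_{\ge1}(R_0)\to|K_{\ge1}(R_\bullet)|.
\]
Let $\mathcal E(A)$ be the pushout of
\[
	K(D)\leftarrow K_{\ge1}(D)\to|K_{\ge1}(D\times\Box^\bullet)|.
\]
By Lemma \ref{lem:GL}, $Q$ is the cofiber of $K_0(R_0)\to K_{\le0}(D)$, which lies in degrees $\le0$.
The functor $K$ satisfies excision \cite{TT90}.
So does the cofiber of $K_{\ge1}(D)\to K_{\ge1}(D\times\Box^n)$, by Lemma \ref{lem:vdK} for the groups $NK_q$ and induction on $n$.
Hence $\mathcal E$ satisfies excision.

Let $E=M^1=R\Gamma_\Nis(-,\Gm)[1]$, and take $\mathcal E(A)=R\Gamma_\Nis(D_\red,\Gm)[1]$.
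The map $R_n^\times\to B_\red[t]^\times=B_\red^\times$ is surjective.
Its kernel $1+\sqrt I\,R_n$ is contracted by straight lines.
As above, $\Pic(R_n)$ is the image of $\Pic(A)\to\Pic(B_\red)$.
So restriction to $D_\red\times\Box^n$ factors through the connective cover of $\mathcal E(A)$, and this gives the required map.

Finally, $M^0(-|D_\tp)$ is a sheaf of abelian groups placed in degree $0$ by Theorem \ref{thm:cycle}.
Its defect therefore lies in negative degrees.
\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{thm:counter}}\label{S:proof}

\subsection*{Adams operations}

By \cite[Theorems 6.4.2 and 9.0.3]{Le08}, the slice filtration gives a tower
\[
	\dots\to F^2\to F^1\to F^0=K
\]
of $\A^1$-invariant Nisnevich sheaves on smooth schemes, with $F^r/F^{r+1}\simeq M^r$.
The spectrum $F^r(Y)$ has homotopy only in degrees $\ge r-\dim Y$.
The following estimate is the one used in \cite{So85} and \cite[\S4]{IK18}.

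\begin{lemma}\label{lem:adams}
Let $\Phi$ be a functor from $\A^1$-invariant Nisnevich sheaves of spectra to spectra that preserves colimits.
In the spectral sequence of the tower $\Phi(F^\bullet)$, with
\[
	E^1_{r,n}=\pi_n\Phi(M^r)\quad\text{and}\quad d_j\colon E^j_{r,n}\to E^j_{r+j,n-1},
\]
the differential $d_j$ is killed by $w_j$.
A prime $\ell$ divides $w_j$ only if $\ell-1$ divides $j$.
\end{lemma}
\begin{proof}
Localize at a prime $\ell$.
For $a$ prime to $\ell$, the Adams operation $\psi^a$ is an endomorphism of the $\ell$-local motivic $K$-theory spectrum \cite[\S5.3]{Ri10}.
It therefore acts on the tower, and it acts on $M^r$ by $a^r$.
So $d_j$ is killed by $a^j-1$ for all such $a$.
The largest power of $\ell$ dividing all these integers is the $\ell$-part of $w_j$.
The last assertion holds because $(\Z/\ell)^\times$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
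We apply Lemma \ref{lem:adams} to $\Phi(E)=\delta E(-|D_\tp)$.
This functor preserves colimits because $X$ is noetherian of $\tau$-cohomological dimension $\le d$.
The spectrum $F^r(V_n^\tp)$ lies in degrees $\ge r-d-n$, so $|F^r(V_\bullet^\tp)|$ lies in degrees $\ge r-d$.
Hence the connectivity of $\Phi(F^r)$ tends to infinity, and the spectral sequence converges strongly to $\pi_*\Phi(K)$.
We have the following three vanishing statements.
\begin{enumerate}[(a)]
\item $E^\infty_{r,n}=0$ for $n\ge0$.
\item $E^1_{r,n}=0$ for $r\le1$ and $n\ge0$.
\item $E^1_{r,n}=0$ for $n<r-d$.
\end{enumerate}
The first two are Proposition \ref{prop:K}.
For the third, Theorem \ref{thm:nil} gives $E^1_{r,n}=\pi_n\delta|z^r(-|D,\bullet)|$.
The sheaf $z^r(-|D,m)$ is a filtered union of sheaves supported in dimension $\le d+m-r$, so its cohomology vanishes above that degree.
Thus both $|z^r(X|D,\bullet)|$ and its hypercohomology lie in degrees $\ge r-d$, which proves (c).

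Let $n\ge0$.
By (a), the group $E^1_{r,n}$ has a finite filtration whose graded pieces are the images of the differentials entering or leaving it.
By (b), an entering $d_j$ vanishes unless $j\le r-2$.
By (c), a leaving $d_j$ vanishes unless $j\le d+n-r-1$.
So $E^1_{r,n}$ is killed by
\[
	\Bigl(\prod_{j=1}^{r-2}w_j\Bigr)\Bigl(\prod_{j=1}^{d+n-r-1}w_j\Bigr).
\]
The theorem now follows from the exact sequence
\[
	E^1_{r,n+1}\to\CH^r(X|D,n)\xrightarrow{\desc}H^{2r-n}_\tau(X|D,\Z(r))\to E^1_{r,n}.\qedhere
\]
\end{proof}

\subsection*{The torsion occurs}

For $\Phi(E)=E(Y)$, the spectral sequence of Lemma \ref{lem:adams} is the motivic spectral sequence of $Y$, with $E^1_{r,n}=H^{2r-n}(Y,\Z(r))$.
The following is an algebraic version of Atiyah's example for the classifying space of an elementary abelian group \cite{At61}.

\begin{lemma}\label{lem:atiyah}
For every prime $\ell$, there is a smooth affine variety $Y$ for which the differential
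\[
	d_{\ell-1}\colon H^3(Y,\Z(2))\otimes\Z_{(\ell)}\to\CH^{\ell+1}(Y)\otimes\Z_{(\ell)}
\]
is non-zero.
\end{lemma}
\begin{proof}
Let $L$ be the complement of the zero section in the line bundle $\cO(\ell)$ on $\mathbb{P}^\ell$.
By Jouanolou's device, there is an affine variety $Y$ that is a torsor under a vector bundle on $L\times L$.
We have
\[
	\CH^*(Y)=\Z[v_1,v_2]/(\ell v_1,\ell v_2,v_1^{\ell+1},v_2^{\ell+1}),
\]
so $\xi=v_1^\ell v_2-v_1v_2^\ell$ has order $\ell$.

Let $x_i\in K_0(Y)$ be the pull-back of $1-[\cO(-1)]$ from the $i$-th factor.
The relations $(1-x_i)^\ell=1$ and $x_i^{\ell+1}=0$ give $\ell x_i=(-1)^\ell x_i^\ell$.
Hence $x_1^\ell x_2-x_1x_2^\ell=0$.
This element represents the image of $\xi$ in $E^\infty_{\ell+1,0}$.
So $\xi$ is killed by a differential that starts from some $E_{r,1}$ with $r\le\ell$.
After localizing at $\ell$, Lemma \ref{lem:adams} shows that $\ell-1$ divides $\ell+1-r$, whence $r\le2$.
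Now $E^1_{0,1}=0$, and $E^1_{1,1}=\cO(Y)^\times$ consists of permanent cycles.
Therefore $r=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $Y$ as in Lemma \ref{lem:atiyah}, and put
\[
	X=Y\times\A^1,\qquad D_i=Y\times\{i\},\qquad D=D_0+D_1.
\]
Write $E(X,D)=\fib(E(X)\to E(D))$.
For $\A^1$-invariant $E$, we have $E(X,D_i)=0$ and a natural equivalence $E(X,D)\simeq E(Y)[-1]$.
Cycles with modulus avoid $D\times\Box^n$, so \ref{M1} gives a map $|z^2(-|D,\bullet)|\to M^2(-,D)$.
Its target is a Nisnevich sheaf, and we obtain
\[
	\rho\colon H^4_\tau(X|D,\Z(2))\to\pi_0M^2(X,D)\simeq H^3(Y,\Z(2)).
\]

We first show that $\rho$ is surjective.
Since $D_0$ and $D_1$ are disjoint, the sequence of sheaves
\[
	0\to z^2(-|D,\bullet)\to z^2(-|D_0,\bullet)\oplus z^2(-|D_1,\bullet)\to z^2(-,\bullet)\to0
\]
is exact.
It maps to the fiber sequence $M^2(-,D)\to M^2(-,D_0)\oplus M^2(-,D_1)\to M^2(-)$.
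The boundary map $H^3(X,\Z(2))\to\pi_0M^2(X,D)$ of the latter is bijective, and it factors through $\rho$.

On the other hand, a class in $\CH^2(X|D)$ comes from $\pi_0M^2_W(X)$ for a closed subset $W$ disjoint from $D$.
The groups $\pi_{-1}M^r_W(X)$ vanish for all $r$, being higher Chow groups of $W$ in negative degree.
So the class is a permanent cycle for $\Phi(E)=E_W(X)$.
By naturality of $E_W(X)\to E(X,D)\simeq E(Y)[-1]$, the image of $\rho\circ\desc$ lies in the kernel of $d_{\ell-1}$.
By Lemma \ref{lem:atiyah}, $\desc\otimes\Z_{(\ell)}$ is not surjective.
\end{proof}

The proof also shows that the cycle class map from $\CH^2(X|D)$ to the relative motivic cohomology of a smooth affine pair need not be surjective.
For zero-cycles over an algebraically closed field, Krishna and Pelaez \cite{KP20} proved that the two groups agree.

\section{Applications}

\subsection*{Mayer--Vietoris sequences}

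\begin{corollary}
Let $X$ be smooth affine, $D$ an effective Cartier divisor on $X$, and $X=U\cup U'$ a cover by two affine open subsets.
Then there is a long exact sequence
\begin{multline*}
	\dots\to\CH^r(U\cap U'|D,n+1)_\Q\to\CH^r(X|D,n)_\Q\\
	\to\CH^r(U|D,n)_\Q\oplus\CH^r(U'|D,n)_\Q\to\CH^r(U\cap U'|D,n)_\Q\to\cdots,
\end{multline*}
whose last term is $\CH^r(U\cap U'|D,0)_\Q$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{mainthm} to the Mayer--Vietoris sequence for Zariski hypercohomology.
\end{proof}

\subsection*{Change of topology}

The next statement holds for all smooth schemes, affine or not.

\begin{corollary}
Let $X$ be smooth of dimension $d$, $D$ an effective Cartier divisor on $X$, and $n\ge0$.
Then the kernel and the cokernel of
\[
	H^{2r-n}_\Zar(X|D,\Z(r))\to H^{2r-n}_\Nis(X|D,\Z(r))
\]
are killed by a positive integer depending only on $d$, $r$ and $n$, whose prime factors are at most $\max(r-1,\,2d+n-r+1)$.
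\end{corollary}
\begin{proof}
Let $\mathcal C$ be the Zariski sheaf of spectra associated with the presheaf that sends an open $U\subset X$ to the cofiber of $|z^r(U|D,\bullet)|\to R\Gamma_\Nis(U,|z^r(-|D,\bullet)|)$.
The kernel is a quotient of $\pi_{n+1}\mathcal C(X)$, and the cokernel is a subgroup of $\pi_n\mathcal C(X)$.
By the descent spectral sequence, these groups are built from at most $d+1$ subquotients of cohomology groups of the homotopy sheaves $\pi_m\mathcal C$ with $n\le m\le n+d+1$.
By the proof of Theorem \ref{mainthm} on affine open subsets, $\pi_m\mathcal C$ is killed by $\bigl(\prod_{j=1}^{r-2}w_j\bigr)\bigl(\prod_{j=1}^{d+m-r-1}w_j\bigr)$.
\end{proof}

\subsection*{Relative $K_0$-groups}

\begin{corollary}
Let $X$ be smooth affine of dimension $d$ and $D$ an effective Cartier divisor on $X$.
Let $\Gr^rK_0(X,D)$ be the $r$-th graded piece of the relative coniveau filtration of \cite{IK18}.
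After inverting the primes $\le\max(r-1,\,d-r+1)$, there is a natural isomorphism
\[
	\Gr^rK_0(X,D)\simeq H^{2r}_\tau(X|D,\Z(r)).
\]
\end{corollary}
\begin{proof}
By \cite[Theorem 1.1]{IK18}, the cycle class map $\CH^r(X|D)\to\Gr^rK_0(X,D)$ is bijective after inverting the primes $\le r-1$.
Combine this with Theorem \ref{mainthm} for $n=0$.
\end{proof}

\begin{thebibliography}{MVW06}

\bibitem[AHW17]{AHW17} A.~Asok, M.~Hoyois and M.~Wendt, \textit{Affine representability results in $\A^1$-homotopy theory, I: vector bundles}, Duke Math. J. \textbf{166} (2017).

\bibitem[At61]{At61} M.~F.~Atiyah, \textit{Characters and cohomology of finite groups}, Publ. Math. IH\'ES \textbf{9} (1961).

\bibitem[BS19]{BS19} F.~Binda and S.~Saito, \textit{Relative cycles with moduli and regulator maps}, J. Inst. Math. Jussieu \textbf{18} (2019).

\bibitem[Bl94]{Bl94} S.~Bloch, \textit{The moving lemma for higher Chow groups}, J. Algebraic Geom. \textbf{3} (1994).

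\bibitem[GK20]{GK20} R.~Gupta and A.~Krishna, \textit{$K$-theory and $0$-cycles on schemes}, J. Algebraic Geom. \textbf{29} (2020).

\bibitem[GK21]{GK21} R.~Gupta and A.~Krishna, \textit{Ramified class field theory and duality over finite fields}, preprint (2021).

\bibitem[IK18]{IK18} R.~Iwasa and W.~Kai, \textit{Isomorphisms up to bounded torsion between relative $K_0$-groups and Chow groups with modulus}, arXiv:1811.04675.

\bibitem[vdK86]{vdK86} W.~van der Kallen, \textit{Descent for the $K$-theory of polynomial rings}, Math. Z. \textbf{191} (1986).

\bibitem[KP20]{KP20} A.~Krishna and P.~Pelaez, \textit{Motivic spectral sequence for relative homotopy $K$-theory}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020).

\bibitem[Le01]{Le01} M.~Levine, \textit{Techniques of localization in the theory of algebraic cycles}, J. Algebraic Geom. \textbf{10} (2001).

\bibitem[Le06]{Le06} M.~Levine, \textit{Chow's moving lemma and $\A^1$-homotopy theory}, $K$-Theory \textbf{37} (2006).

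\bibitem[Le08]{Le08} M.~Levine, \textit{The homotopy coniveau tower}, J. Topol. \textbf{1} (2008).

\bibitem[Le09]{Le09} M.~Levine, \textit{Smooth motives}, in: Motives and algebraic cycles, Fields Inst. Commun. \textbf{56} (2009).

\bibitem[Lu]{Lu} J.~Lurie, \textit{Spectral algebraic geometry}, book manuscript (2018).

\bibitem[MVW06]{MVW06} C.~Mazza, V.~Voevodsky and C.~Weibel, \textit{Lecture notes on motivic cohomology}, Clay Math. Monogr. \textbf{2} (2006).

\bibitem[Mi19]{Mi19} H.~Miyazaki, \textit{Cube invariance of higher Chow groups with modulus}, J. Algebraic Geom. \textbf{28} (2019).

\bibitem[Ri10]{Ri10} J.~Riou, \textit{Algebraic $K$-theory, $\A^1$-homotopy and Riemann--Roch theorems}, J. Topol. \textbf{3} (2010).

\bibitem[RS18]{RS18} K.~R\"ulling and S.~Saito, \textit{Higher Chow groups with modulus and relative Milnor $K$-theory}, Trans. Amer. Math. Soc. \textbf{370} (2018).

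\bibitem[So85]{So85} C.~Soul\'e, \textit{Op\'erations en $K$-th\'eorie alg\'ebrique}, Canad. J. Math. \textbf{37} (1985).

\bibitem[Te07]{Te07} J.~Tevelev, \textit{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007).

\bibitem[TT90]{TT90} R.~W.~Thomason and T.~Trobaugh, \textit{Higher algebraic $K$-theory of schemes and of derived categories}, in: The Grothendieck Festschrift III, Progr. Math. \textbf{88} (1990).

\bibitem[Voe00]{Voe00} V.~Voevodsky, \textit{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143} (2000).

\bibitem[Vo79]{Vo79} T.~Vorst, \textit{Localization of the $K$-theory of polynomial extensions}, Math. Ann. \textbf{244} (1979).

\bibitem[We81]{We81} C.~Weibel, \textit{Mayer--Vietoris sequences and module structures on $NK_*$}, in: Algebraic $K$-theory, Evanston 1980, Lecture Notes in Math. \textbf{854} (1981).

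\end{thebibliography}

\end{document}
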